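# Sample compression without labels or side information, and near-linear proper compression of finite classes

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove that labels and side information can be removed from any sample compression scheme for a binary class at the cost of a constant factor. Hence the labeled, unlabeled and side-information forms of the $O(d)$ sample compression conjecture are equivalent. With a recent theorem of Cai et al., it follows that every class of VC dimension $d$ has an unlabeled scheme of size $O(d^2\log^2 d)$.

We also prove the conjecture for finite classes up to a doubly logarithmic factor. Every finite class $C$ has a proper scheme of size $O(d\log\log|C|)$ with no side information. Finally, finite classes have proper schemes of size polynomial in the primal and dual VC dimensions, independently of $|C|$.

## 1. Introduction

Let $\varnothing\ne C\subseteq\{0,1\}^X$ have VC dimension $d\ge1$. A *sample* is a pair $(B,\ell)$, where $B\subseteq X$ is finite and $\ell=a|_B$ for some $a\in C$.

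A *$(k,s)$-scheme* consists of an encoder and a decoder $\rho$. The encoder maps each sample to a labeled subset $(T,\ell|_T)$ with $|T|\le k$ and a string $\sigma\in\{0,1\}^s$ of side information. The function $\rho(T,\ell|_T,\sigma):X\to\{0,1\}$ must agree with $\ell$ on $B$. The *size* of the scheme is $k+s$. The scheme is *proper* if $\rho$ always returns a member of $C$.

In an *unlabeled scheme of size $k$*, the decoder receives only a set $T\subseteq B$ with $|T|\le k$. It receives no labels, no ordering and no side information.

Logarithms have base 2. Inside $O(\cdot)$, $\log z$ means $\log\max(z,2)$.

### Previous results

Littlestone and Warmuth [LW] introduced sample compression. Floyd and Warmuth [FW] conjectured that size $O(d)$ always suffices.

**General schemes.** Moran and Yehudayoff [MY] obtained size $2^{O(d)}$. The best known bound is the following.

> **Theorem (Cai et al. [Cai]).** Every class of VC dimension $d$ has a $(k,s)$-scheme with $k=O(d^2\log^2d)$ and $s=O(d\log^2d)$.

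Both schemes are improper, and both use labels and side information.

**Unlabeled schemes.** Kuzmin and Warmuth [KW] conjectured that unlabeled schemes of size $d$ always exist. This holds for maximum classes [CCMW], but Pálvölgyi and Tardos [PT] found a class with $d=2$ that needs size 3. We know of no earlier upper bound in terms of $d$ alone.

**Proper schemes.** Chernikov [Che] obtained size $2^{O(d)}$ and asked whether polynomial or linear size is possible.

**Finite classes.** Size $\lceil\log|C|\rceil$ is trivial. Moran, Shpilka, Wigderson and Yehudayoff [MSWY] retained $O(d2^d\log\log|C|)$ examples, plus side information.

### New results

**Theorem A.** *If a class on any domain has a $(k,s)$-scheme, then it has an unlabeled scheme of size at most $1010(k+s)$. In particular, every class of VC dimension $d$ has an unlabeled scheme of size $O(d^2\log^2 d)$.*

Thus, for each individual class, the optimal sizes of three kinds of scheme agree up to an absolute constant: unlabeled, labeled without side information, and labeled with side information. To refute the conjecture in all its forms, it would suffice to prove a superlinear lower bound for unlabeled schemes.

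**Theorem B.** *Every finite class $C$ of VC dimension $d$ has a proper $(k,0)$-scheme with $k=O(d\log\log|C|)$. By Theorem A it also has an unlabeled scheme, possibly improper, of size $O(d\log\log|C|)$.*

This removes the factor $2^d$ from [MSWY] and improves on [Cai] whenever $|C|\le2^{2^{O(d)}}$. The size is $O(d\log d)$ whenever $|C|\le 2^{\mathrm{poly}(d)}$. For every class of Boolean functions of $n$ variables it is $O(d\log(dn))$. The bounds available before for such classes were $O(\min\{dn,d^2\log^2d\})$ in general and $\min\{O(dn),2^{O(d)}\}$ for proper schemes.

The *dual VC dimension* of $C$ is the VC dimension of the family of sets $\{c\in C:c(x)=1\}$, $x\in X$.

**Theorem C.** *Every finite class of VC dimension $d$ and dual VC dimension at most $d^*\ge1$ has a proper scheme of size $O(d^3d^*\log(dd^*))$.*

We do not prove the uniform $O(d)$ conjecture, and we do not answer Chernikov's question for all classes. Theorems B and C give polynomial proper schemes for finite classes as soon as either $\log\log|C|$ or $d^*$ is polynomial in $d$.

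## 2. Tools

Put $\Phi_d(n)=\sum_{i\le d}\binom ni$. By the Sauer–Shelah lemma, a class of VC dimension at most $d$ has at most $\Phi_d(n)$ restrictions to any $n$ points. We use the standard estimates
$$\Phi_d(n)\le(n+1)^d,\qquad \Phi_d(n)\le(en/d)^d\ \ (n\ge d),\qquad \Phi_d(n)\le\theta^{-d}(1+\theta)^n\ \ (0<\theta\le1).$$

Call $x,y\in X$ *equivalent* for a class $Z$ if $c(x)=c(y)$ for all $c\in Z$. If $Z$ has VC dimension at most $d$, its dual VC dimension is less than $2^{d+1}$ [Ass]. So, for finite $Z$, the number of equivalence classes is at most
$$(|Z|+1)^{2^{d+1}}.\tag{1}$$

A scheme on the quotient domain lifts to $X$: retain one sample point from each retained equivalence class. For finite classes we may therefore assume that $|X|$ satisfies (1).

**Lemma 1.** *Let $\mathcal T$ and $Q$ be finite nonempty sets, and let $h>0$. A* demand *is a set of at least $h$ pairs in $\mathcal T\times Q$ with distinct first coordinates. Given at most $2^{h/|Q|}$ demands, there is a function $g:\mathcal T\to Q$ whose graph meets all of them.*

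*Proof.* A uniformly random $g$ misses a given demand with probability at most $(1-1/|Q|)^h<2^{-h/|Q|}$. Take a union bound. ∎

## 3. Removing labels and side information

Fix a linear order on $X$. If the labels of a sample switch few times along this order, we retain the switching points. If they switch many times, we show that subsets of the sample induce exponentially many different restrictions of $C$. The encoder then conveys a message through its choice of subset. This is a quantitative relative of the model-theoretic fact that a VC class has bounded alternation on indiscernible sequences.

**Proof of Theorem A.** Fix a $(k,s)$-scheme with decoder $\rho$. The labelings of a shattered set need distinct messages, so
$$2^d\le2^{k+s}\Phi_k(d)\le2^{3k+s}(5/4)^d.$$
Since $\log(8/5)>3/5$, this gives $d\le5(k+s)$. Put
$$m=\max(k,s,d),\qquad t=100m,\qquad u=201m,\qquad \Phi=\Phi_m(u)\le547^m.$$
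We construct an unlabeled scheme of size at most $202m\le1010(k+s)$.

**Types and codes.** For $U=\{x_1<\dots<x_j\}$, let $c[U]$ be the word $c(x_1)\cdots c(x_j)$. The *type* of $U$ is
$$\operatorname{tp}(U)=\{c[U]:c\in C\}.$$
It depends only on the unlabeled set $U$. Let $\mathcal T$ be the set of types of sets of size at most $u$. Each such type consists of at most $\Phi$ words of length at most $u$. Hence $|\mathcal T|\le2^{(u+1)\Phi}$, even if $X$ is infinite.

Call $U$ *alternating* if $\operatorname{tp}(U)$ contains the word $1010\cdots$ of length $|U|$. The empty set is alternating.

Let $Q$ be the set of triples $(J,\lambda,\sigma)$ with $J\subseteq\{1,\dots,u\}$, $|J|\le k$, $\lambda\in\{0,1\}^k$ and $\sigma\in\{0,1\}^s$. Then $|Q|\le4^m\Phi$.

**The decoder.** The decoder uses a table $g:\mathcal T\to Q$, chosen below. On input $U$ it proceeds as follows.

1. If $U$ is alternating, it returns the function $x\mapsto|\{y\in U:y\le x\}|\bmod 2$.
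2. Otherwise it computes $(J,\lambda,\sigma)=g(\operatorname{tp}(U))$. It labels the elements of $U$ in positions $J$ by the first $|J|$ bits of $\lambda$, and applies $\rho$ to this labeled set and $\sigma$. If any step is undefined, it returns the zero function.

**Samples with few switches.** Let $(B,\ell)$ be a sample, with $B=\{b_1<\dots<b_n\}$ and $\ell=a|_B$ for some $a\in C$. With the convention $\ell(b_0)=0$, put
$$A=\{b_i:\ell(b_i)\ne\ell(b_{i-1})\}.$$
Then $a[A]=1010\cdots$. So $A$ is alternating, and rule 1 applied to $A$ recovers $\ell$. If $|A|\le2t+2k$, the encoder sends $A$. Its size is at most $202m$.

**Samples with many switches.** Suppose $|A|>2t+2k$. Let $(T,\ell|_T,\sigma)$ be the message of the original scheme.

At least $2t+2k$ pairs $\{b_{i-1},b_i\}$ with $i\ge2$ have opposite labels, and at most $2k$ of them meet $T$. Taking every other remaining pair gives disjoint pairs $P_1<\dots<P_t$. Each avoids $T$ and consists of two consecutive elements of $B$ with opposite labels.

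Put $V=T\cup P_1\cup\dots\cup P_t$, so $|V|\le u$. Call the $4^t$ sets $U$ with $T\subseteq U\subseteq V$ *candidates*.

*Claim.*

(i) For each word $w$, at most $3^t$ candidates satisfy $a[U]=w$.

(ii) For each $c\in C$, at most $3^t$ candidates satisfy $c[U]=1010\cdots$.

To prove the claim, choose the sets $U\cap P_i$ from left to right. No element of $T$ lies between the two points of $P_i$. So the earlier choices determine the position in $U$ of the first point taken from $P_i$. It suffices to exclude one of the four choices of $U\cap P_i$ at every step.

In (i), the two singleton choices put different letters in that position, so at least one is excluded. In (ii), the same argument applies if $c$ differs on the two points of $P_i$. If $c$ agrees on them, taking both creates two equal consecutive letters, so that choice is excluded. This proves the claim.

There are at most $\Phi$ restrictions $c|_V$. By (ii), at most $3^t\Phi$ candidates are alternating.

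A candidate of type $\tau$ satisfies $a[U]\in\tau$, and $|\tau|\le\Phi$. By (i), at most $3^t\Phi$ candidates have any one type. Therefore the non-alternating candidates have at least
$$h=\frac{(4/3)^t}{\Phi}-1$$
distinct types.

**Choosing the table.** For a candidate $U$, let $q(U)\in Q$ consist of the positions of $T$ in $U$, the labels of $T$ padded with zeros, and $\sigma$.

For each type of non-alternating candidate, select the candidate of that type whose set of positions in $V$ is lexicographically first. The pairs $(\operatorname{tp}(U),q(U))$ for the selected candidates form the *demand* of the sample.

This demand is determined by $\operatorname{tp}(V)$ and $q(V)$. Indeed, candidates correspond to the sets of positions in $V$ that contain the positions of $T$, and their types are the corresponding projections of $\operatorname{tp}(V)$. So at most $|\mathcal T||Q|$ distinct demands arise over all samples, and
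$$\log(|\mathcal T||Q|)\le(u+1)\Phi+2m+\log\Phi\le205m\Phi.$$

On the other hand,
$$410m\,4^m\Phi^3\le(410\cdot4\cdot547^3)^m<(3\cdot10^{11})^m<(4/3)^{100m}.$$
Hence $h\ge205m\,4^m\Phi^2$, so $h/|Q|\ge205m\Phi$. Lemma 1 gives one table $g$ that meets every demand.

Thus every sample with many switches has a non-alternating candidate $U$ with $g(\operatorname{tp}(U))=q(U)$. The encoder sends this $U$, which has size at most $201m$. Rule 2 returns $\rho(T,\ell|_T,\sigma)$, which agrees with $\ell$ on $B$.

The second sentence of the theorem now follows from the theorem of Cai et al. ∎

## 4. Near-linear proper compression of finite classes

We arrange the concepts in a rooted tree in which each point of $X$ separates few concepts from their parents. A single sample point then confines some consistent concept to a much smaller subclass.

The tree comes from the reweighting method for spanning trees of low crossing number, due to Welzl and to Chazelle and Welzl [CW]. Using a counterexample to one concept as a pointer to the next appears in [Che, Lemma 3.2]. Recursion on $|C|$ appears in [MSWY].

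**Lemma 2.** *Let $Z$ have VC dimension at most $d$ and finite cardinality $N=t^{4d}$, where $t\ge(24d)^2$ is real. There are subclasses $Z^x\subseteq Z$, for $x\in X$, with $|Z^x|\le N/t$ and the following property. If $a\in Z$ and $B\subseteq X$ is nonempty, then for some $x\in B$ the class $Z^x$ contains a concept agreeing with $a$ on $B$.*

*Proof.* Identify points that are equivalent for $Z$, so that $\log|X|\le2^{d+1}\log(N+1)$. Give each point weight 1 and put $Z_N=Z$. For $n=N,\dots,2$ do the following.

1. Choose distinct $c_n,c_n'\in Z_n$ minimizing the fraction $\varepsilon_n$ of the total weight on which they differ.
2. Double the weights of the points where they differ.
3. Put $Z_{n-1}=Z_n\setminus\{c_n\}$.

Write $Z_1=\{c_1\}$. Then $c_n'\in\{c_1,\dots,c_{n-1}\}$ for every $n\ge2$. Define
$$Z^x=\{c_1\}\cup\{c_n:n\ge2,\ c_n(x)\ne c_n'(x)\}.$$

Given $a$ and $B$, take the least $n$ such that $c_n$ agrees with $a$ on $B$. If $n=1$, any $x\in B$ works. Otherwise $c_n'$ disagrees with $a$ at some $x\in B$, and then $c_n\in Z^x$.

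It remains to bound $|Z^x|$. The final weight of $x$ is $2^{|Z^x|-1}$, and the final total weight is $|X|\prod_n(1+\varepsilon_n)$. Hence
$$|Z^x|\le1+\log|X|+\sum_{n=2}^N\log(1+\varepsilon_n).\tag{2}$$

Suppose $n>t^{2d}$. Draw $r=\lfloor t^2\rfloor-1\ge t^2/2$ independent points according to the weights at step $n$. Since $(r+1)^d<n$, some two members of $Z_n$ always agree on all of them. A given pair does so with probability at most $e^{-\varepsilon_nr}$. Thus $1\le N^2e^{-\varepsilon_nr}$, and
$$\log(1+\varepsilon_n)\le\frac{\varepsilon_n}{\ln2}\le\frac{4\log N}{t^2}=\frac{16d\log t}{t^2}.$$

For $n\le t^{2d}$ we use $\log(1+\varepsilon_n)\le1$. We also have $2^{d+1}\le t^{2d}\le N/t^2$ and $\log(N+1)\le5d\log t$. So (2) gives
$$|Z^x|\le2^{d+1}\log(N+1)+t^{2d}+\frac{16dN\log t}{t^2}\le\frac{22dN\log t}{t^2}\le\frac Nt,$$
where the last step uses $\log t\le\sqrt t\le t/(24d)$. ∎

We iterate Lemma 2 in a way that does not require the decoder to know the order in which points were chosen.

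**Lemma 3.** *Every finite class $C$ has a proper $(k,s)$-scheme with $k+s=O(d\log\log|C|)$.*

*Proof.* Put
$$L=\max(2,\log|C|),\qquad k=\lceil8d\ln L\rceil,\qquad M=(24dk)^{8d}.$$
Call $Z\subseteq C$ *large* if $|Z|\ge M$. For large $Z$ we have $t=|Z|^{1/(4d)}\ge(24dk)^2$, so we can fix subclasses $Z^x$ as in Lemma 2. For all other $Z$ put $Z^x=\varnothing$. Since $\sqrt t\ge k$ in the large case, we always have
$$|Z^x|\le\frac1k\,|Z|^{1-1/(8d)}.\tag{3}$$

For each labeled set $T$ of at most $k$ points, define a subclass $C_T$ recursively. Put $C_\varnothing=C$, and for nonempty $T$ put
$$C_T=\Big\{c\in\bigcup_{x\in T}(C_{T\setminus\{x\}})^x:\ c\text{ agrees with the labels of }T\Big\}.$$
By (3) and induction,
$$|C_T|\le2^{L(1-1/(8d))^{|T|}}.$$
In particular, if $|T|=k$ then $|C_T|\le2$, so $C_T$ is not large.

Given a sample $(B,\ell)$, the encoder starts with $T=\varnothing$. It maintains the invariant that $C_T$ contains a concept consistent with the whole sample.

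Suppose $C_T$ is large and $T\ne B$. Then $|T|<k$. Apply Lemma 2 to $C_T$ and $B\setminus T$. It gives $x\in B\setminus T$ and $c\in(C_T)^x$ agreeing with $\ell$ on $B\setminus T$. Since $c\in C_T$, it also agrees with $\ell$ on $T$. Hence $c\in C_{T\cup\{x\}}$, and the encoder adds $x$ to $T$.

When this process stops, either $|C_T|<M$, or $T=B$ and every member of $C_T$ is consistent. In both cases a consistent concept is among the first $M$ members of $C_T$, in a fixed order on $C$. The encoder sends the labeled set $T$ and the position of that concept. The decoder returns that concept, or a fixed member of $C$ if the message is invalid.

Finally $d\le L$, so $s=\lceil\log M\rceil=O(d\log(dk))=O(d\log L)$. ∎

Theorem A does not preserve properness. On a finite domain, we can remove side information while preserving it.

**Lemma 4.** *If $X$ is finite and $C$ has a proper $(k,s)$-scheme, then $C$ has a proper $(k',0)$-scheme with $k'=O(k+s+\log\log|X|)$.*

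*Proof.* Let $m=\max\{1,k,s,\lceil\log\log(|X|+1)\rceil\}$, and order $X$. Let $\mathcal T$ be the family of subsets of $X$ of size at most $21m$. Let $Q$ be the set of pairs $(J,\sigma)$ with $J\subseteq\{1,\dots,21m\}$, $|J|\le k$ and $\sigma\in\{0,1\}^s$. Then $|Q|\le(42e)^m\le115^m$.

Consider a triple $(T,P,\sigma)$, where $T$ and $P$ are disjoint subsets of $X$ with $|T|\le k$ and $|P|=20m$. Its demand consists of the $h=2^{20m}$ pairs
$$\big(U,\ (\text{positions of }T\text{ in }U,\ \sigma)\big),\qquad T\subseteq U\subseteq T\cup P.$$
There are at most $(|X|+1)^{21m}2^m\le2^{44^m}$ demands, and $h/|Q|>44^m$. Lemma 1 gives a table $g$ that meets them all.

On a labeled set $U$, the decoder reads $(J,\sigma)=g(U)$. It applies the original decoder to $\sigma$ and the labeled points in positions $J$. If the result is defined and consistent with the labels on $U$, it returns that result. Otherwise it returns a member of $C$ consistent with those labels, or a fixed member if there is none.

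If $|B|\le21m$, the encoder sends the whole sample. Otherwise it computes the original message $(T,\ell|_T,\sigma)$ and chooses $P\subseteq B\setminus T$ of size $20m$. It sends, with its labels, a set $U$ at which $g$ meets the demand of $(T,P,\sigma)$. In both cases the decoder returns a member of $C$ consistent with the sample. ∎

**Proof of Theorem B.** By (1) we may assume $\log\log|X|=O(d+\log\log|C|)$. Apply Lemma 3 and then Lemma 4. ∎

Theorem B also has a consequence for infinite classes.

**Corollary 5.** *On any domain, a proper $(k,s)$-scheme yields a proper scheme of size $O(k+d\log s)$.*

*Proof.* Let $(T,\ell|_T)$ be the labeled set retained by the given scheme. The class
$$Z=\{\rho(T,\ell|_T,\sigma):\sigma\in\{0,1\}^s\}$$
is a subclass of $C$ with at most $2^s$ members, and it realizes the sample. Compress the sample again by applying Theorem B to $Z$; nothing is needed if $|Z|=1$. Send the union of the two retained sets, with two bits per point to mark membership in each. ∎

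So to answer the polynomial form of Chernikov's question, it suffices to retain $\mathrm{poly}(d)$ examples while using as many as $2^{\mathrm{poly}(d)}$ bits of side information.

## 5. A proper bound independent of the class size

We follow the descent argument of [Che], but replace exact shattering by a penalized count of patterns. This avoids handling $2^d$ witnesses simultaneously. We use three known results.

**(a) Correction lemma** [Che, Lemma 3.2]. Let $X$ be finite. For each nonempty $Z\subseteq C$, each partial labeling $h$ of $X$ and each $T\subseteq X$ with $|T|\le4$, there are lists $R_{Z,h}(T)\subseteq Z$ and $P_{Z,h}(T)\subseteq\operatorname{dom}h$ of length $2^{O(d)}$ with the following property. Suppose $a\in Z$ agrees with $h$ on $B\subseteq\operatorname{dom}h$. Then for some $T\subseteq B$ with $|T|\le4$, either a member of $R_{Z,h}(T)$ agrees with $a$ on $B$, or some $y\in P_{Z,h}(T)$ has $h(y)\ne a(y)$.

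**(b) Nets** [HW]. For a set system of VC dimension at most $d$ and a distribution on its finite ground set, some $O(d)$ points meet every set of measure greater than $0.01$.

**(c) Uniform convergence** [DL]. For a set system of VC dimension at most $v\ge1$ and $u$ independent draws from a distribution, the expected maximum deviation of empirical from true measures is $O(\sqrt{v/u})$.

**Proof of Theorem C.** Assume $X$ is finite. Fix a sample $(B,a|_B)$ with $B\ne\varnothing$; the empty sample is trivial.

**The potential.** For $a\in Z\subseteq C$, put
$$\Psi(Z)=\max_{S\subseteq B}\ \big|Z|_S\big|\cdot1.01^{-|S|}.$$
Since $\big|Z|_S\big|\le200^d\,1.005^{|S|}$, we have $1\le\Psi(Z)\le200^d$. The same estimate shows that every maximizer has size at most some $r=O(d)$.

**Partial labelings.** Fix $u=O(d^*)$ so that the deviation in (c) is at most $0.01$ for $v=d^*$. The *cells* of a set $S$ are the classes of concepts in $Z$ that have equal restrictions to $S$.

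Given a tuple $\mathbf S=(S_1,\dots,S_u)$ of sets of size at most $r$, choose $i$ uniformly and then a uniformly random cell of $S_i$. Put $h_{\mathbf S}(y)=e$ if, with probability greater than $1/2$, every concept in the chosen cell takes the value $e$ at $y$. If there is no such $e$, leave $h_{\mathbf S}(y)$ undefined.

Call a concept or a point *available* if it occurs in $R_{Z,h_{\mathbf S}}(T)$ or $P_{Z,h_{\mathbf S}}(T)$ for some $\mathbf S$ and $T$ consisting of points of $B$. Let $Y$ consist of $B$ and all available points. For $F\subseteq Y$, write $Z_F=\{c\in Z:c|_F=a|_F\}$.

*Claim.* Either some available concept agrees with $a$ on $B$, or some $F\subseteq Y$ of the size $O(d)$ given by (b) satisfies $\Psi(Z_F)\le\Psi(Z)/1.01$.

To prove the claim, suppose there is no such $F$. Call a pair $(S,W)$ *good* if:

- $S\subseteq B$ and $|S|\le r$;
- $W\subseteq Z$ has at most one member in each cell of $S$;
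- $\big|Z|_{S\cup\{x\}}\big|\le1.03|W|$ for every $x\in B$.

Let $\nu$ be a distribution on $Y$. Applying (b) to the sets $\{y\in Y:c(y)\ne a(y)\}$, we get $F$ such that every member of $Z_F$ has $\nu$-error at most $0.01$. Let $S$ attain $\Psi(Z_F)$, and let $W\subseteq Z_F$ contain one concept for each pattern in $Z_F|_S$. For $x\in B$,
$$\big|Z|_{S\cup\{x\}}\big|\le\Psi(Z)\,1.01^{|S|+1}\le1.01^2|W|.$$
So $(S,W)$ is good, and all members of $W$ have $\nu$-error at most $0.01$.

By the minimax theorem, there is a distribution on good pairs such that a uniform member of a random $W$ errs at each $y\in Y$ with probability at most $0.01$. Draw $u$ independent pairs $(S_i,W_i)$ and uniform members $c_i\in W_i$. Apply (c) to the dual class and the concepts $c_i$. Conditioning on the pairs and using Jensen's inequality, we obtain good pairs such that
$$\frac1u\sum_{i=1}^u\frac{|\{c\in W_i:c(y)\ne a(y)\}|}{|W_i|}\le0.02\qquad\text{for all }y\in Y.$$

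Let $\mathbf S=(S_1,\dots,S_u)$. By goodness, at most a $0.03$ fraction of the cells of $S_i$ miss $W_i$. So for each $y\in Y$, the random cell contains a concept that is correct at $y$ with probability at least $0.95$. Hence $h_{\mathbf S}$ agrees with $a$ on $Y\cap\operatorname{dom}h_{\mathbf S}$.

Also by goodness, each $x\in B$ splits at most a $0.03$ fraction of the cells of $S_i$. So the random cell is unanimously correct at $x$ with probability at least $0.92$. Hence $B\subseteq\operatorname{dom}h_{\mathbf S}$.

The second alternative in (a) is now impossible, because its point $y$ would lie in $Y\cap\operatorname{dom}h_{\mathbf S}$. The first alternative proves the claim.

**The scheme.** Start with $Z=C$. While no available concept is consistent with the sample, replace $Z$ by a class $Z_F$ given by the claim. The target $a$ stays in $Z$, so the bounds on $\Psi$ allow only $O(d)$ rounds.

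The encoder describes each set $F$ with its labels, and then the final concept. These are $O(d^2)$ objects in total. Given the current $Z$, each is specified by at most $ur+4=O(dd^*)$ references to sample points, together with delimiters and $O(d)$ further bits. The decoder can therefore reconstruct the successive classes and the final concept.

Retain all referenced sample points, and encode each reference by its position in the retained set. There are $O(d^3d^*)$ references, each costing $O(\log(dd^*))$ bits. ∎
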